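\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}

\title{Fine asymptotics of profiles and the largest cell for
growth-fragmentation equations with arbitrary fragment distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the first-order behavior, for large sizes, of the stationary profile
of the growth-fragmentation equation. One formula, with an explicit relative
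error, covers every fragment distribution, finite or infinite, and a wide class
of growth and fragmentation rates. When the fragmentation rate is unbounded and
there is a spectral gap, we show that the profile describes the population all
the way up to its largest cell, whose size has randomly shifted Gumbel
fluctuations. As consequences we obtain the tail of the density of the
exponential functional of any driftless subordinator, and the limit law of the
largest fragment for a large class of self-similar fragmentations.
\end{abstract}

\noindent{\bf AMS Class. No.} 35B40, 45C05, 45K05, 60G70, 60J80, 92C37

\tableofcontents

\section{Introduction}

This paper is about the large cells in a population which grows and divides.
The mean size distribution $n_t$ of such a population solves the
\emph{growth-fragmentation equation}
\begin{equation}\label{eq:gf}
\partial_t n_t(x)+\partial_x(\tau(x)n_t(x))+B(x)n_t(x)
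=\int_0^1 B\Big(\frac xz\Big)\,n_t\Big(\frac xz\Big)\frac{p(\mathrm dz)}{z}.
\end{equation}
Here $\tau$ is the growth rate, $B$ is the fragmentation rate, and the measure
$p$, with $\int z\,p(\mathrm dz)=1$, gives the relative sizes of the fragments.
For large times $n_t$ typically approaches a multiple of $e^{\lambda t}G$,
where $G$ is the \emph{profile}. The speed of this convergence has been studied
in depth \cite{CCM,BCG,MiS,BW,BG,CGY,VW}. Much less is known about $G$ itself.

For variable growth rates, the most precise result we know is due to Balagu\'e,
Ca\~nizo and Gabriel \cite{BCG}. They assume that $\tau$ and $B$ are close to
powers and that $p(z)\approx p_1(1-z)^\rho$ near $z=1$, with $\rho\ge0$ (some
negative $\rho$ are allowed if $B$ decays). They prove that, for an explicit
$\xi\geq 0$,
\begin{equation}\label{eq:BCG}
G(x)\sim C\,\frac{x^{\xi}}{\tau(x)}\,e^{-\Lambda(x)},\qquad
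\Lambda(x):=\int_1^x\frac{\lambda+B}{\tau}.
\end{equation}
This form breaks down when more fragments are close in size to their parent.
Such kernels have been treated for the self-similar fragmentation equation
($\tau(x)=x$, $B(x)=x^\gamma$), where the moments of $G$ are explicit. There
Haas \cite{Haas} and Minchev and Savov \cite{MS} found the tail, under a
condition of positive increase on the kernel. Our first objective is a formula
for the tail of $G$ which needs no condition on the kernel and no explicit
solvability.

Our second objective is to find how far this tail describes the population. A
spectral gap with a polynomial weight says nothing about the largest cells,
which form an exponentially small fraction of the total. For self-similar
fragmentations, Bertoin \cite{Ber03} found the order of the logarithm of the
largest fragment. Later work identified the largest fragment itself to first
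order, for splitting into equal parts \cite{DGJPS} and for regularly varying
dislocation measures \cite{DJPP}. We obtain its fluctuations, and those of the
largest cell when the growth rate is variable.

To include infinite measures $p$ we work with the dual operator
\[
\cA\varphi(x):=\tau(x)\varphi'(x)
+B(x)\int_0^1\big(\varphi(zx)-z\varphi(x)\big)\,p(\mathrm dz).
\]
Given $\lambda\ge0$, a \emph{profile} is a nonzero, nonnegative Radon measure
$G$ on $(0,\infty)$ such that $\int_1^\infty x^nG<\infty$ for all $n$ and
\begin{equation}\label{eq:G}
\int_0^\infty(\cA\varphi-\lambda\varphi)\,G=0
\qquad\text{for all }\varphi\in C^1_c(0,\infty).
\end{equation}
The eigenfunctions of \cite{DG,BCG,CGY} are profiles. We write
$\bar G(x):=\int_x^\infty G$ and $\langle G,f\rangle:=\int fG$.

The hypotheses and results are stated below. Section~\ref{sec:G} contains the
estimates of $G$, Section~\ref{sec:relax} treats relaxation in the tail, and
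Section~\ref{sec:max} the largest cell. Appendix~\ref{sec:app} proves the
spectral gap that we need for self-similar fragmentations.

\subsection{Assumptions on the coefficients}

\begin{hyp}[Fragment distribution]\label{h:p}
$p$ is a nonzero, nonnegative measure on $(0,1)$ with
$\int_0^1z(1-z)\,p(\mathrm dz)<\infty$.
\end{hyp}

This is the usual condition for a fragmentation process to exist. The function
\[
\Phi(s):=\int_0^1(z-z^s)\,p(\mathrm dz)
\]
is then finite, increasing and concave for $s\geq1$, and $\Phi(s)=o(s)$ at
infinity.

\begin{hyp}[Growth and fragmentation rates]\label{h:rates}
$\tau$ and $B$ are positive and continuous on $(0,\infty)$. For large $x$ they
are $C^2$, and $(x\partial_x)^i\log\tau$ and $(x\partial_x)^i\log B$ are
bounded for $i=1,2$. The function
\[
\beta(x):=\frac{xB(x)}{\tau(x)}\qquad\text{satisfies}\qquad
\liminf_{x\to\infty}\frac{x\beta'(x)}{\beta(x)}>0 .
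\]
Finally, either $B(x)\to\infty$ or
$\limsup_{x\to\infty}x\tau'(x)/\tau(x)<1$.
\end{hyp}

Nothing more is needed for our result on $G$. The other results concern the
population behind \eqref{eq:gf}. Let $\Pi$ be a measure on sequences
$1>s_1\ge s_2\ge\dots\geq0$ with $\sum s_i=1$, and let
$p(\cdot)=\int\#\{i:s_i\in\cdot\}\,\Pi(\mathrm ds)$. A cell grows according to
$\dot x=\tau(x)$, and at rate $B(x)\Pi(\mathrm ds)$ it is replaced by
independent cells of sizes $s_ix$. Zero sizes are discarded. We consider two
cases in which this process is classical:
\begin{itemize}
\item[(F)] $\Pi$ is finite.
\item[(S)] $\tau(x)=x$, $B(x)=x^\gamma$ with $\gamma>0$, and $\Pi$ may be
infinite. The process is then $e^tF((e^{\gamma t}-1)/\gamma)$, where $F$ is the
self-similar fragmentation with index $\gamma$, dislocation measure $\Pi$ and
no erosion \cite{Ber02}.
\end{itemize}
We call $X_1(t)\geq X_2(t)\geq\dots$ the sizes at time $t$, and set
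$M_tf(x):=\E_x\sum_if(X_i(t))$, where $x$ is the size of the initial cell. The
solution of the equation is given by
$\langle n_t,f\rangle=\langle n_0,M_tf\rangle$.

\begin{hyp}[Population]\label{h:pop}
We are in case {\rm(F)} or {\rm(S)}. The rate $B$ is bounded near $0$ and tends
to $\infty$ at $\infty$, and $\tau(x)\le C(1+x)$. For some $\sigma\in[0,1)$,
\begin{equation}\label{eq:sigma}
\sigma\,\tau(x)\le Cx\qquad\text{and}\qquad
\int\sum_{i\ne j}(s_is_j)^\sigma\,\Pi(\mathrm ds)<\infty .
\end{equation}
\end{hyp}

Since $s_i^\sigma-s_i\le s_i^\sigma(1-s_i)\le s_i^\sigma\sum_{j\ne i}s_j^\sigma$,
this implies that $\Phi(\sigma)$ is finite.

\begin{hyp}[Spectral gap]\label{h:gap}
There are $\lambda>0$, a profile $G$, a positive function $\phi$ with
$M_t\phi=e^{\lambda t}\phi$, a weight $V(x)=x^\sigma+x^K$ with $K\geq1$, and
$\eta>0$, such that $\phi\le CV$, $\langle G,V\rangle<\infty$ and
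\[
\big|M_tf-e^{\lambda t}\langle G,f\rangle\phi\big|\le Ce^{(\lambda-\eta)t}V
\qquad\text{whenever }|f|\le V,\ t\ge0 .
\]
We may and do take $\eta\le\lambda/3$.
\end{hyp}

Here are the main examples.
\begin{description}
\item[Power coefficients] Hypothesis~\ref{h:rates} holds for $\tau=x^\alpha$
and $B=x^\gamma$ whenever $\gamma+1-\alpha>0$. If $0\le\alpha<1$, $\gamma>0$,
and division is equal mitosis or uniform binary splitting, all four hypotheses
hold with $\sigma=0$. The last one is the main theorem of \cite{CGY}. Other
sufficient conditions for a spectral gap are given in \cite{VW}.
\item[Self-similar fragmentation] In case (S), all four hypotheses hold if
\eqref{eq:sigma} does and $p$ has a nonzero absolutely continuous part; see
Lemma~\ref{lem:harris}.
\end{description}

\subsection{Summary of main results}

\paragraph{Estimates on the profile.}
For large $x$, let $\theta(x)$ be the unique root in $(2,\infty)$ of
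\begin{equation}\label{eq:theta}
\frac{\tau(x)}{x}\,\theta=\lambda+B(x)\,\Phi(\theta),
\qquad\text{and set}\qquad D(x):=1-\beta(x)\,\Phi'(\theta(x))\in(0,1).
\end{equation}
Thus $\theta(x)$ is the exponent for which the power $x^\theta$ solves the dual
eigenvalue equation at the point $x$. Below, $x_0$ is a fixed large number.

\begin{thm}\label{thm:G}
Assume Hypotheses \ref{h:p} and \ref{h:rates}, and let $G$ be a profile. Then
$G$ has a density, and there is $C>0$ such that, as $x\to\infty$,
\begin{equation}\label{eq:main}
G(x)=\frac{C}{\tau(x)\sqrt{D(x)}}\,
\exp\left(-\int_{x_0}^x\frac{\theta(r)}{r}\dd r
+\frac12\int_{x_0}^x\frac{\Phi'(\theta(r))}{D(r)}\,\beta'(r)\dd r\right)
\left(1+O\Big(\frac1{\beta(x)}\Big)\right).
\end{equation}
Moreover $\bar G(x)\sim xG(x)/\theta(x)$.
\end{thm}

The order of the error does not depend on $p$. In most situations the formula
simplifies.

\begin{cor}\label{cor:G}
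In the setting of Theorem~\ref{thm:G}, with new constants $C>0$:
\begin{enumerate}
\item If $p([\frac12,1))<\infty$, then
$\displaystyle G(x)\sim\frac{C}{\tau(x)}\exp\Big(-\int_{x_0}^x\frac{\theta(r)}r\dd r\Big)$.
\item If $\int^\infty\frac{\mathrm dx}{xB(x)}<\infty$, then
$\displaystyle G(x)\sim\frac{C}{\tau(x)}\sqrt{\frac{\Phi(\theta(x))}{D(x)}}\,
\exp\Big(-\int_{x_0}^x\frac{\theta(r)}r\dd r\Big)$.
\end{enumerate}
\end{cor}

When $\int z\,p=1$, the first formula reads
$G\sim C\tau^{-1}\exp(-\Lambda+\int^x\pi_\theta B/\tau)$, with
$\pi_s:=\int z^sp(\mathrm dz)$. For the kernels of \cite{BCG} the correction to
$e^{-\Lambda}$ is the power in \eqref{eq:BCG}. For $-1<\rho<0$ and $B$ a
positive power it is a stretched exponential.

As a check on the second formula, take the Aldous--Pitman fragmentation
\cite{AP}, for which $\lambda=1$, $\tau=x$, $B=\sqrt x$ and
$\Phi(s)=\sqrt2\,\Gamma(s-\frac12)/\Gamma(s-1)$. Then
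$\theta=2x+\frac34+O(1/x)$, so $G\sim Cx^{-3/2}e^{-2x}$, in agreement with the
explicit law.

Theorem~\ref{thm:G} is new even in the self-similar case.

\begin{cor}\label{cor:exp}
Let $\zeta$ be any nonzero subordinator without drift or killing, with Laplace
exponent $\psi$. For large $x$ define $\varphi(x)>0$ by
$\varphi=x\,\psi(\varphi)$. Then the density $f$ of
$\int_0^\infty e^{-\zeta_s}\dd s$ satisfies
\[
f(x)=C\sqrt{\varphi'(x)}\,\exp\Big(-\int_{x_0}^x\frac{\varphi(r)}r\dd r\Big)
\big(1+O(1/x)\big).
\]
\end{cor}

This equivalent was proved in \cite{Haas,MS} under the positive increase
condition $\limsup_{s\to\infty}s\psi'(s)/\psi(s)<1$, which we remove.

The shape of \eqref{eq:main} is that of a Liouville--Green approximation
\cite{Olver}. We justify it with sub- and supersolutions, a tool used in
\cite{BCG} for the dual eigenfunction. Two points make this work for every
kernel. First, a maximum principle and a renewal equation propagate bounds in
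opposite directions. Second, the error of the approximation is bounded by an
exact derivative, so it is integrable however irregular $p$ may be.

\paragraph{Relaxation in the tail.}
Fix a nondecreasing $C^1$ function $I$ which vanishes on $(0,1]$ and satisfies
$xI'(x)=\theta(x)-2$ for large $x$. We will see that $I\sim\log(1/\bar G)$.
Hence the weight
\[
\omega_a(x):=x^\sigma+x^2e^{aI(x)}
\]
equals $\bar G^{-a+o(1)}$ at infinity.

\begin{thm}\label{thm:relax}
Assume Hypotheses \ref{h:p}--\ref{h:gap}. For each $a\in(0,1)$ there is $C>0$
such that every nonnegative solution satisfies
\[
\int_0^\infty\omega_a\,\big|e^{-\lambda t}n_t-\langle n_0,\phi\rangle G\big|
\le Ce^{-\eta t}\,\langle n_0,\omega_a\rangle\qquad(t\geq0).
\]
\end{thm}

No $a>1$ is possible, since then $\langle G,\omega_a\rangle=\infty$. For
compactly supported $n_0\neq0$ and any $A>0$, the theorem gives
$n_t((x,\infty))\sim\langle n_0,\phi\rangle e^{\lambda t}\bar G(x)$, uniformly
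over the sizes $x\geq1$ with $\bar G(x)\ge e^{-At}$.

\paragraph{The largest cell.}
For large $t$ define $x_t$ by $e^{\lambda t}\bar G(x_t)=1$. Let $Z$ be the limit
of the nonnegative martingale $Z_t:=e^{-\lambda t}\sum_i\phi(X_i(t))$.

\begin{thm}\label{thm:max}
Assume Hypotheses \ref{h:p}--\ref{h:gap}, and start from one cell of size $x$.
Then $\E_xZ=\phi(x)$. As $t\to\infty$, the point process with atoms
\[
\theta(x_t)\Big(\frac{X_i(t)}{x_t}-1\Big),\qquad i\ge1,
\]
converges in law, for the vague topology on $(-\infty,+\infty]$, to a Poisson
process with random intensity $Ze^{-u}\dd u$. In particular, for all $u\in\R$,
\[
\Prob_x\Big(X_1(t)\le x_t\Big(1+\frac u{\theta(x_t)}\Big)\Big)
\longrightarrow\E_x\exp(-Ze^{-u}).
\]
\end{thm}

In case (S) we have $\lambda=1$ and $\phi(x)=x$, so $Z$ is the initial mass.
Together with Lemma~\ref{lem:harris} this gives the following.

\begin{cor}\label{cor:frag}
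Let $F_1(t)$ be the largest fragment of a self-similar fragmentation with index
$\gamma>0$, no erosion and unit initial mass. Assume that its dislocation
measure $\Pi$ conserves mass and satisfies \eqref{eq:sigma} for some
$\sigma<1$, and that $p$ has a nonzero absolutely continuous part. Let $G$ be
the profile with $\lambda=1$ and mass $1$ given by Lemma~\ref{lem:harris}. Set
$r_t:=(1+\gamma t)^{1/\gamma}$, and define $b_t$ by $r_t\bar G(b_t)=1$. Then
$\theta(b_t)\big(r_tF_1(t)/b_t-1\big)$ converges in law to the standard Gumbel
distribution.
\end{cor}

The results of \cite{DGJPS,DJPP} hold almost surely, while this one holds in
law, on the finer relative scale $1/\theta(b_t)\to0$. Some condition of
non-degeneracy is necessary: for equal mitosis in case (S), all the sizes at a
given time lie in one geometric sequence.

Our results have three limitations. We treat only large sizes, and only the
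direct eigenfunction. We ask for two derivatives of $\tau$ and $B$, which
\cite{BCG} does not. Finally, the constant in \eqref{eq:main} depends on the
coefficients at all sizes, and we do not compute it.

\section{Estimates of the profile $G$}\label{sec:G}

In this section we assume Hypotheses \ref{h:p} and \ref{h:rates}. We use the
variable $y=\log x$, and primes on the coefficients denote derivatives in $y$.
We write $f\asymp g$ when $f/g$ lies between two positive constants. The number
$y_0$ is large and may increase finitely many times.

\subsection{A renewal equation for the flux}

Let $\nu$ be the image of $z^2p(\mathrm dz)$ under $z\mapsto-\log z$, and let
$\bar\nu(s):=\nu((s,\infty))$. Since $z\log(1/z)\le1-z$, the function $\bar\nu$
is integrable on $(0,\infty)$. Define
\[
\Psi(k):=\int_0^\infty(1-e^{-ku})\,\nu(\mathrm du)=\Phi(k+2)-\Phi(2),\qquad
\kappa:=\frac{\lambda x}{\tau}+\Phi(2)\beta-2 .
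\]
For a function $h$ of $y$, a direct computation gives
\begin{equation}\label{eq:log}
(\cA-\lambda)(x^2h)=x\tau\Big[h'-\kappa h
+\beta\int\big(h(y-u)-h(y)\big)\nu(\mathrm du)\Big].
\end{equation}
The term $\lambda x/\tau=\lambda\beta/B$ is $o(\beta)$ under the first
alternative in Hypothesis~\ref{h:rates}. Under the second, it is comparable to
its derivative. In both cases, for $y\ge y_0$,
\begin{equation}\label{eq:coef}
\beta'\asymp\beta,\quad\kappa'\asymp\kappa,\quad|\beta''|\le C\beta,\quad
|\kappa''|\le C\kappa,\quad\kappa\ge c\beta,\quad\beta\geq1 .
\end{equation}
With $k:=\theta-2$, equation \eqref{eq:theta} becomes
\begin{equation}\label{eq:k}
k=\kappa+\beta\Psi(k),\qquad D=1-\beta\Psi'(k).
\end{equation}
It has exactly one positive root, because $\kappa>0$ and $\Psi(k)/k$ decreases
to $0$. Finally, set
\[
\cT f(y):=\int_y^\infty K(y,r)f(r)\dd r,\qquad
K(y,r):=\kappa(r)+\beta(r)\,\bar\nu(r-y).
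\]
For $y_0\le y<r$ the kernel $K(y,r)$ is positive and nondecreasing in $y$.

\begin{lem}\label{lem:renewal}
A profile has a density. On $[y_0,\infty)$, the function $j:=x^2\tau G$ has a
lower semicontinuous version, with values in $(0,\infty]$, such that $j=\cT j$
at every point.
\end{lem}

\begin{proof}
We first regard $j$ as a measure in $y$. Take $h\in C_c^1(\R)$ and insert
\eqref{eq:log} in \eqref{eq:G}. Use $h(r)=\int_{-\infty}^rh'$ and
\[
\int\big(h(r-u)-h(r)\big)\nu(\mathrm du)=-\int_0^\infty h'(r-s)\bar\nu(s)\dd s .
\]
By Fubini's theorem, $\int h'\,(j-\cT j)=0$. So $j-\cT j$ is a constant, and in
particular $j$ is a function. The constant is $0$: since $G$ has finite
moments, the integrals of $j$ and $\cT j$ over $(y,y+1)$ tend to $0$ as
$y\to\infty$.

Suppose that the support of $j$ has a finite upper end $y_1$. Integrating
$j=\cT j$ over $J=(y_1-\epsilon,y_1)$, with $\epsilon$ small, gives
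$\int_Jj\le\frac12\int_Jj$, which is absurd. Hence $\cT j>0$ on
$[y_0,\infty)$. By Fatou's lemma $\cT j$ is lower semicontinuous there, and we
take it as our version.
\end{proof}

\subsection{A maximum principle}

We call a $C^1$ function $f$ on $[y_0,\infty)$ \emph{admissible} if $\kappa f$
is integrable, $(\beta f)'$ is bounded and $\beta f\to0$. In that case
$f-\cT f$ is $C^1$ and tends to $0$, and
\begin{equation}\label{eq:S}
\cS f:=(f-\cT f)'=f'+\kappa f
-\int\big((\beta f)(y+u)-(\beta f)(y)\big)\nu(\mathrm du).
\end{equation}

\begin{lem}\label{lem:max}
Let $W_-$ and $W_+$ be positive admissible functions which decay faster than
every exponential. Assume that $\cS W_-\le0\le\cS W_+$ and $W_-/W_+\to1$. Then
there is $C_*\in(0,\infty)$ such that $C_*W_+\le j\le C_*W_-$ for large $y$.
\end{lem}

\begin{proof}
{\bf Step 1: $j/W_-$ is nondecreasing.}
Choose $n$ so large that $U:=e^{-ny}$ is admissible and $\beta U$ is
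decreasing. Increase $y_0$ so that $\kappa>n$. Then $\cS U>0$.

Let $y_1\ge y_0$, and let $a>0$ be a number with $aW_-(y_1)\le j(y_1)$. We
claim that $aW_-\le j$ on $[y_1,\infty)$. If not, the lower semicontinuous
function $(j-aW_-)/U$ attains a negative minimum $-b$ at some $y_2>y_1$,
because $W_-/U\to0$. Then $f:=j-aW_-+bU$ is nonnegative on $[y_1,\infty)$ and
vanishes at $y_2$. It satisfies $f=\cT f+H$, where
$H'=-a\cS W_-+b\cS U>0$. Since $K$ is monotone in $y$, for $y_1<y<y_2$ we get
\[
f(y)\le\int_y^{y_2}K(y,r)f(r)\dd r+\cT f(y_2)+H(y)
<\int_y^{y_2}K(y,r)f(r)\dd r ,
\]
where we used $\cT f(y_2)+H(y_2)=0$. Integrate over $J=(y_2-\epsilon,y_2)$,
with $\epsilon$ small. This gives $\int_Jf<\frac12\int_Jf$, which is impossible
for a nonnegative integrable function. The claim follows.

So $j/W_-$ is nondecreasing. In particular it is finite everywhere, and it has
a limit $C_*\in(0,\infty]$.

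\medskip\noindent{\bf Step 2: the opposite bound.}
The function $W_+-\cT W_+$ is nondecreasing and tends to $0$, so
$W_+\le\cT W_+$. Also $j/W_+\to C_*$. Suppose that
$a:=\inf_{[y_0,\infty)}j/W_+$ is smaller than $C_*$, as is the case if
$C_*=\infty$. Then the infimum is attained at some $y_1$, and
\[
j(y_1)=\cT j(y_1)>a\,\cT W_+(y_1)\ge aW_+(y_1)=j(y_1).
\]
This contradiction shows that $C_*<\infty$ and $j\ge C_*W_+$.
\end{proof}

\subsection{Sub- and supersolutions}

Define
\[
m(s):=\Psi(s)-s\Psi'(s)=\int\big(1-(1+su)e^{-su}\big)\nu(\mathrm du),
\qquad N:=kD .
\]
Note that $m'(s)=s|\Psi''(s)|\geq0$. By \eqref{eq:k} and \eqref{eq:coef},
\begin{equation}\label{eq:N}
N=\kappa+\beta\,m(k)\ge c\,\beta\,(1+m(k)).
\end{equation}
So $D>0$ and $N\to\infty$, although $D$ itself may tend to $0$. For $n\ge2$ and
$b>0$ we have $v^ne^{-bv}\le C(1-(1+v)e^{-v})$ for all $v\geq0$. Therefore
\begin{equation}\label{eq:mom}
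\beta\int(ku)^ne^{-bku}\,\nu(\mathrm du)\le C_{n,b}\,N .
\end{equation}
The correction to the exponent $k$, and the function which will bound the
error, are
\[
\delta:=-\frac1D\Big(\frac{\beta'}\beta+\frac12\beta k'\Psi''(k)\Big),\qquad
\eps:=\frac{\beta\,|\Psi''(k/4)|}{D^3}.
\]

\begin{lem}\label{lem:der}
For $y\ge y_0$,
\begin{equation}\label{eq:der}
k'\asymp\frac kD,\quad|D'|\le C,\quad|k''|\le\frac{Ck}{D^2},\quad
|\delta|\le\frac CD,\quad|\delta'|\le\frac C{D^2},\quad
\frac{\eps'}{\eps}\le\frac CD,\quad \eps\le Ck .
\end{equation}
Moreover $\bar\eps(y):=\int_y^\infty\eps\le C/\beta(y)$.
\end{lem}

\begin{proof}
By \eqref{eq:mom}, $\beta|\Psi''(k)|\le CD/k$ and
$\beta|\Psi'''(k)|\le CD/k^2$. Also $\beta\Psi'(k)\le1$. Differentiating
\eqref{eq:k} gives
\[
Dk'=\kappa'+\beta'\Psi(k)\asymp k,\qquad
D'=-\beta'\Psi'(k)-\beta k'\Psi''(k)=O(1).
\]
Next, $(Dk')'=\kappa''+\beta''\Psi(k)+\beta'\Psi'(k)k'=O(k/D)$, which bounds
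$k''$. It follows that $D\delta=O(1)$ and $(D\delta)'=O(1/D)$, which bounds
$\delta$ and $\delta'$. Since $|\Psi''(k/4)|$ decreases with $y$, we have
$\eps'/\eps\le\beta'/\beta+3|D'|/D\leq C/D$. By \eqref{eq:mom},
$\eps\le Ck/N^2\le Ck$.

Finally, from $Dk'\ge ck$, \eqref{eq:N} and $m(k)\ge m(k/4)$ we obtain
\[
\eps\le C\,\frac{\beta\,k\,|\Psi''(k/4)|\,k'}{N^2}
\le\frac C\beta\,\frac{\frac{\mathrm d}{\mathrm dy}m(k/4)}{(1+m(k/4))^2}.
\]
The last fraction has integral at most $1$, and $\beta$ is increasing.
\end{proof}

Our approximate solution is
\[
W(y):=\frac1{\beta(y)}\exp\Big(-\int_{y_0}^yq\Big),\qquad q:=k+\delta .
\]
Since $1/D=k/N$, we may increase $y_0$ so that
\begin{equation}\label{eq:crude}
q\ge\tfrac34k,\qquad k'/k\le\tfrac14k,\qquad\eps'/\eps\le\tfrac14k .
\end{equation}
Then $(\log(k\beta W))'\le-k/2$. Hence $k\beta W$ decays faster than every
exponential, and $W$ is admissible. Because $\eps\le Ck$, so is $W\bar\eps$.

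\begin{lem}\label{lem:res}
For large $y$,
\[
|\cS W|\le C D\eps W\qquad\text{and}\qquad
\cS(W\bar\eps)\le-\tfrac13D\eps W .
\]
\end{lem}

\begin{proof}
Fix $y$. Unless another argument is shown, functions are evaluated at $y$. For
$u>0$ write $v:=ku$ and $Q(u):=\int_y^{y+u}q$. Note that $u/D=v/N$. As $k$ is
increasing, $Q(u)\ge3v/4$.

By \eqref{eq:der} there is $c_0>0$ such that $D$ and $k$ change by at most a
constant factor on $[y,y+c_0D]$. We call $u$ \emph{short} if $u\le c_0D$, and
\emph{long} otherwise. For long $u$ we have $v\ge c_0N$.

\medskip\noindent{\bf Step 1: the residual of $W$.}
Let $\rho(u):=\delta u+\frac12k'u^2$, so that $|\rho(u)|\le C(v+v^2)/N$. We
claim that, for all $u>0$,
\begin{equation}\label{eq:taylor}
\big|e^{-Q(u)}-e^{-v}(1-\rho(u))\big|\le\frac C{N^2}\,v^2e^{-v/4}.
\end{equation}
For short $u$, \eqref{eq:der} gives $|Q-v-\rho|\le C(v^2+v^3)/N^2$. By Taylor's
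formula, the left-hand side of \eqref{eq:taylor} is at most
\[
e^{-v}|Q-v-\rho|+\tfrac12(Q-v)^2e^{-3v/4}\le CN^{-2}v^2(1+v)^4e^{-3v/4}.
\]
For long $u$ it is at most $Ce^{-3v/4}\le CN^{-2}v^2e^{-3v/4}$. This proves
\eqref{eq:taylor}.

The integral of the right-hand side of \eqref{eq:taylor} against $\beta\nu$ is
$CD\eps$. So \eqref{eq:S} gives
\begin{align*}
\frac{\cS W}W&=-q-\frac{\beta'}\beta+\kappa+\beta\int(1-e^{-Q(u)})\,\nu(\mathrm du)\\
&=\big[\kappa+\beta\Psi(k)-k\big]
-\Big[D\delta+\frac{\beta'}\beta+\frac12\beta k'\Psi''(k)\Big]+O(D\eps).
\end{align*}
Both brackets vanish, by the definitions of $k$ and $\delta$.

\medskip\noindent{\bf Step 2: the corrector.}
By \eqref{eq:S},
\begin{equation}\label{eq:corr}
\frac{\cS(W\bar\eps)}{W}=\bar\eps\,\frac{\cS W}W-\eps
+\beta\int P(u)\,\nu(\mathrm du),\qquad
P(u):=e^{-Q(u)}\int_y^{y+u}\eps(r)\dd r .
\end{equation}
For short $u$ we have $q\ge k(y)-C/D(y)$ and $\eps'/\eps\le C/D(y)$ on
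$[y,y+u]$. Thus
\[
P(u)\le\eps\,ue^{-v}e^{Cu/D}\le\eps\,ue^{-v}(1+C'v/N).
\]
For long $u$, \eqref{eq:crude} gives
\[
P(u)\le\eps\,u\exp\Big(-\frac12\int_y^{y+u}k(r)\dd r\Big)
\le C\eps\,u\,\frac vN\,e^{-v/2}.
\]
In both cases $P(u)\le\eps\,[ue^{-ku}+C(kN)^{-1}v^2e^{-v/2}]$. Using
\eqref{eq:mom},
\[
\beta\int P\dd\nu\le\eps\Big(\beta\Psi'(k)+\frac Ck\Big)
=\eps\Big(1-D+\frac{CD}N\Big).
\]
By Step 1, the right-hand side of \eqref{eq:corr} is at most
$-D\eps\,(1-C/N-C\bar\eps)$. Since $N\to\infty$ and $\bar\eps\to0$, the lemma
follows.
\end{proof}

\subsection{Asymptotic estimates of $G$ as $x\to+\infty$}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:G}}]
Set $W_\pm:=W(1\mp A\bar\eps)$. By Lemma~\ref{lem:res}, these functions satisfy
the hypotheses of Lemma~\ref{lem:max} if we choose first $A$ and then $y_0$
large. With Lemma~\ref{lem:der} we conclude that
\[
j=C_*W\,(1+O(1/\beta)).
\]
The formula for $D'$ and the identity $1-D=\beta\Psi'(k)$ give
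\[
-\frac{W'}W=k+\delta+\frac{\beta'}\beta
=k+\frac{D'}{2D}-\frac{\beta'\Psi'(k)}{2D}.
\]
As $j=x^2\tau G$ and $\theta=k+2$, this is \eqref{eq:main}.

Now let $g:=C_*W/(x\tau)$, so that $xG\sim g$. We have
$g'/g=-k+O(1/D)\sim-k$ and $(1/k)'=O(1/N)\to0$. Hence $(g/k)'\sim-g$, and
$\bar G\sim g/k\sim xG/\theta$.
\end{proof}

The last lines show that $-(\log\bar G)'\sim k$, and that $k(y+s/k(y))\sim k(y)$
locally uniformly in $s$. Therefore, as $x\to\infty$,
\begin{equation}\label{eq:vm}
\log\frac1{\bar G(x)}\sim I(x),\qquad
\frac{\bar G\big(x(1+u/\theta(x))\big)}{\bar G(x)}\to e^{-u}\quad(u\in\R).
\end{equation}
Also $k'\ge ck$, so $k(y-\log2)\le2^{-c}k(y)$. Thus $I$ grows at least like a
power of $x$, and there is $\vartheta<1$ such that
\begin{equation}\label{eq:half}
I(x/2)\le\vartheta I(x)+C\qquad(x>0).
\end{equation}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:G}}]
In the first case $\nu$ is finite, so $\Psi$ is bounded and $k\Psi'(k)\to0$.
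Since $\beta\le Ck$, we get $D\to1$. Moreover $\beta'\le C\kappa'\le CDk'$. So
$\beta'\Psi'(k)/D\le C\,\frac{\mathrm d}{\mathrm dy}\Psi(k)$, which is
integrable.

In the second case let $\ell:=\lambda x/\tau$. From
$Dk'=\ell'+\beta'\Phi(\theta)$ we get
\begin{equation}\label{eq:exact}
\frac{\beta'\Phi'(\theta)}D=\frac{\mathrm d}{\mathrm dy}\log\Phi(\theta)
-\frac{\ell'\,\Phi'(\theta)}{D\,\Phi(\theta)}.
\end{equation}
Since $k\Phi'(\theta)\le\Psi(k)\le\Phi(\theta)$, the last term is at most
$|\ell'|/N\le C\lambda/B$ in absolute value. This is integrable in $y$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:exp}}]
Let $\mu$ be the L\'evy measure of $\zeta$. The density $f$ has finite moments
of all positive orders and satisfies, for almost every $x$,
\[
f(x)=\int_x^\infty\mu\big((\log(r/x),\infty)\big)f(r)\dd r ;
\]
see \cite{CPY,PRS}. Define $p$ by requiring that $\mu$ be the image of
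$z\,p(\mathrm dz)$ under $z\mapsto-\log z$. Then $\Phi(s)=\psi(s-1)$. Take
$\tau(x)=B(x)=x$, $\lambda=1$ and $G:=f/x^2$. For $h\in C^1_c(\R)$,
\[
\int G\,(\cA-1)(xh)\dd x
=\int h'(y)\Big[f(e^y)-\int_y^\infty\mu((r-y,\infty))f(e^r)e^r\dd r\Big]\dd y=0 .
\]
So $G$ is a profile, with $\beta=x$ and $\theta=1+\varphi$. Here $\ell'=0$ in
\eqref{eq:exact}, and $\Phi(\theta)/D=\mathrm d\varphi/\mathrm dx$. The result
is now \eqref{eq:main}.
\end{proof}

\section{Relaxation in the tail}\label{sec:relax}

In this section and the next we assume Hypotheses \ref{h:p}--\ref{h:gap}. We
use a splitting of the generator, in the spirit of \cite{MiS}. Let $\chi\ge0$
be bounded, and let $\tilde M_t$ be the mean semigroup of the population in
which cells also die at rate $\chi(x)$. Then
\begin{equation}\label{eq:duh}
M_tf=\tilde M_tf+\int_0^tM_{t-r}\big[\chi\tilde M_rf\big]\dd r ,
\end{equation}
and $\tilde M_t\omega\le\omega$ for every positive $C^1$ function $\omega$ with
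$\cA\omega\le\chi\omega$. These facts are standard. In case (F) they follow by
expanding in the number of divisions, and in case (S) from Dynkin's formula for
the tagged fragment (see \eqref{eq:tag}).

\begin{lem}\label{lem:super}
Let $a\in(0,1)$. If $L$ is large enough, and then $b$ is large enough, we have
$\cA\omega_a\le b\,\mathbf 1_{(0,L]}\,\omega_a$.
\end{lem}

\begin{proof}
We have $\cA x^\sigma=(\sigma\tau/x-B\Phi(\sigma))x^\sigma$. Since $I$ is
nondecreasing, $\cA(x^2e^{aI})\le\tau\,\partial_x(x^2e^{aI})$. So, by
Hypothesis~\ref{h:pop}, $\cA\omega_a/\omega_a$ is bounded above on each
$(0,L]$. It remains to show that $\cA\omega_a\le0$ for large $x$.

Let $\Delta(u):=I(x)-I(xe^{-u})$. We claim that, for large $x$,
\begin{equation}\label{eq:conc}
1-e^{-a\Delta(u)}\ge a\,(1-e^{-k(y)u})\qquad(u>0).
\end{equation}
For large $y$ we have $k'\le(1-a)k^2$. So for $u\le1$ we get
$k(y-u)\ge k(y)e^{-(1-a)\Delta(u)}$, while $\Delta(u)\le k(y)u$. Hence
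\[
\partial_u\big(1-e^{-a\Delta(u)}\big)=a\,k(y-u)\,e^{-a\Delta(u)}
\ge a\,k(y)\,e^{-k(y)u},
\]
which gives \eqref{eq:conc} for $u\le1$. For $u>1$ it holds because
$\Delta(u)\ge\Delta(1)\to\infty$.

By \eqref{eq:log}, \eqref{eq:conc} and \eqref{eq:k},
\[
\frac{\cA(x^2e^{aI})}{x\tau e^{aI}}
\le ak+2-\Phi(2)\beta-a\beta\Psi(k)
=a\frac{\lambda\beta}B+2(1-a)-(1-a)\Phi(2)\beta .
\]
Since $B\to\infty$, it follows that $\cA(x^2e^{aI})\le-cBx^2e^{aI}$ for large
$x$. This dominates $\cA x^\sigma=O(Bx^\sigma)$.
\end{proof}

Write $\|f\|_a:=\sup|f|/\omega_a$. Theorem~\ref{thm:relax} follows by duality
from the next lemma with $a'=a$, since $V\le C\omega_a$.

\begin{lem}\label{lem:relax}
For $0<a\le a'<1$ and $\|f\|_a<\infty$,
\begin{equation}\label{eq:two}
\big|M_tf-e^{\lambda t}\langle G,f\rangle\phi\big|
\le Ce^{(\lambda-\eta)t}\,\|f\|_{a'}V+\|f\|_a\,\omega_a .
\end{equation}
In particular $M_t\omega_a\le Ce^{\lambda t}\omega_a$.
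\end{lem}

\begin{proof}
Choose $\chi=b\mathbf 1_{(0,L]}$ so that Lemma~\ref{lem:super} holds for both
$a$ and $a'$. Then $|\tilde M_tf|\le\|f\|_a\omega_a$, and
$g_r:=\chi\tilde M_rf$ satisfies $|g_r|\le C\|f\|_{a'}V$. Apply
Hypothesis~\ref{h:gap} to $g_r$ in \eqref{eq:duh}. Since $\lambda-\eta>0$ and
$\phi\le CV$, we obtain \eqref{eq:two} with $\langle G,f\rangle$ replaced by
\[
\int_0^\infty e^{-\lambda r}\langle G,\chi\tilde M_rf\rangle\dd r .
\]
This expression is the integral of $f$ against a nonnegative measure. For
bounded $f$ with compact support, letting $t\to\infty$ and using
Hypothesis~\ref{h:gap} shows that it equals $\langle G,f\rangle$. So that
measure is $G$.
\end{proof}

\section{The largest cell}\label{sec:max}

We use the second moment method. For $f\ge0$ set
\[
\Gamma f(x):=B(x)\int\sum_{i\ne j}f(s_ix)f(s_jx)\,\Pi(\mathrm ds).
\]
Classifying pairs of cells by the division which separated them gives the
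standard many-to-two formula
\begin{equation}\label{eq:m2}
\E_x\sum_{i\ne j}f(X_i(t))f(X_j(t))=\int_0^tM_s\big[\Gamma(M_{t-s}f)\big](x)\dd s .
\end{equation}
With $\vartheta$ as in \eqref{eq:half}, fix $a$, $a'$ and $a''$ such that
\[
a>\tfrac12,\qquad a(1+\vartheta)<a''<1,\qquad\max\{a,\,1-\eta/\lambda\}<a'<1 .
\]
For $s\le1$ we have $\omega_a(sx)\le s^\sigma(x^\sigma+x^2)e^{aI(sx)}$. If
$i\ne j$, one of $s_i$ and $s_j$ is at most $1/2$. So \eqref{eq:sigma} and
\eqref{eq:half} give
\begin{equation}\label{eq:Gamma}
\Gamma\omega_a\le CB\,(x^\sigma+x^2)^2e^{a(1+\vartheta)I}\le C\omega_{a''}.
\end{equation}
Also $\phi\le C\omega_a$ and $\phi^2\le C\omega_{a''}$.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:max}}]
By \eqref{eq:m2}, \eqref{eq:Gamma} and Lemma~\ref{lem:relax},
\[
\E_xZ_t^2=e^{-2\lambda t}M_t\phi^2(x)+\int_0^te^{-2\lambda s}M_s[\Gamma\phi](x)\dd s
\]
is bounded in $t$. Hence $\E_xZ=\phi(x)$.

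Let $h:\R\to[0,1]$ vanish on some half-line $(-\infty,u_0]$ and be continuous
except at finitely many points. Set $f_t(x):=h(\theta(x_t)(x/x_t-1))$. By
\eqref{eq:vm}, as $t\to\infty$,
\begin{equation}\label{eq:ft}
e^{\lambda t}\langle G,f_t\rangle\to H:=\int_\R h(u)e^{-u}\dd u,\qquad
\|f_t\|_b\le e^{-b\lambda t(1+o(1))}\quad(0<b<1).
\end{equation}
It is enough to prove that
\begin{equation}\label{eq:goal}
\E_x\prod_i\big(1-f_t(X_i(t))\big)\longrightarrow\E_xe^{-HZ}.
\end{equation}
Indeed, $h=1-e^{-g}$ gives convergence of the Laplace functionals, and
$h=\mathbf 1_{(u,\infty)}$ gives the law of the maximum.

Fix $r>0$. In what follows $C$ does not depend on $r$, and $o(1)$ refers to
$t\to\infty$ and is uniform in $s$ and $x$.

\medskip\noindent{\bf Step 1: first moments.}
By \eqref{eq:ft} and the choice of $a$ and $a'$, we have
$e^{(\lambda-\eta)t}\|f_t\|_{a'}\to0$ and $e^{\lambda t/2}\|f_t\|_a\to0$. So,
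for $0\le s\le t$, Lemma~\ref{lem:relax} gives
\begin{equation}\label{eq:first}
\big|M_{t-s}f_t-He^{-\lambda s}\phi\big|
\le o(1)\,\big(e^{-(\lambda-\eta)s}+e^{-\lambda t/2}\big)\,\omega_a .
\end{equation}

\medskip\noindent{\bf Step 2: second moments.}
Let $Q_t(x):=\E_x\sum_{i\ne j}f_t(X_i(t-r))f_t(X_j(t-r))$. We use
\eqref{eq:m2}, \eqref{eq:first}, \eqref{eq:Gamma} and
$M_s\omega_{a''}\le Ce^{\lambda s}\omega_{a''}$. They give
\begin{align*}
Q_t&\le C\omega_{a''}\int_0^{t-r}e^{\lambda s}
\Big(e^{-2\lambda(r+s)}+o(1)\,e^{-2(\lambda-\eta)s}+o(1)\,e^{-\lambda t}\Big)\dd s\\
&\le C\big(e^{-2\lambda r}+o(1)\big)\,\omega_{a''},
\end{align*}
because $2(\lambda-\eta)>\lambda$.

\medskip\noindent{\bf Step 3: conclusion.}
Let $U_t(x):=\E_x\prod_i(1-f_t(X_i(t-r)))$. By Bonferroni's inequalities,
\[
|1-U_t-M_{t-r}f_t|\le\tfrac12Q_t .
\]
Set $w:=He^{-\lambda r}\phi$. Since $|1-w-e^{-w}|\le w^2/2$, Steps 1 and 2 give
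\[
|U_t-e^{-w}|\le C\big(e^{-2\lambda r}+o(1)\big)\,\omega_{a''}.
\]
By the branching property at time $r$, the left-hand side of \eqref{eq:goal}
equals $\E_x\prod_iU_t(X_i(r))$. On the other hand,
$e^{-HZ_r}=\prod_ie^{-w(X_i(r))}$. All factors lie in $[0,1]$, so
\[
\Big|\E_x\prod_iU_t(X_i(r))-\E_xe^{-HZ_r}\Big|
\le M_r|U_t-e^{-w}|(x)
\le Ce^{\lambda r}\big(e^{-2\lambda r}+o(1)\big)\,\omega_{a''}(x).
\]
Letting $t\to\infty$ and then $r\to\infty$ proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:frag}}]
By Lemma~\ref{lem:harris}, Theorem~\ref{thm:max} applies with $Z=1$. At time
$\log r_t$ the largest cell has size $r_tF_1(t)$, and $x_{\log r_t}=b_t$.
\end{proof}

\appendix
\section{A spectral gap for self-similar fragmentation}\label{sec:app}

We use Harris's theorem, as \cite{CGY} does for finite kernels. We take it in
the following form \cite[Theorem 1.2]{HM}. Let $P$ be a Markov kernel with
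$P\mathcal V\le\varrho\mathcal V+K_0$, where $\mathcal V\geq1$ and $\varrho<1$.
Suppose that, for some $R>2K_0/(1-\varrho)$, the measures $P(y,\cdot)$ with
$\mathcal V(y)\le R$ have a common nonzero minorant. Then $P$ has a unique
invariant law $\pi$, and $|P^nh-\pi(h)|\le Ce^{-cn}\mathcal V$ whenever
$|h|\le\mathcal V$.

\begin{lem}\label{lem:harris}
In case {\rm(S)}, assume \eqref{eq:sigma}, and assume that $p$ has a nonzero
absolutely continuous part. Then Hypothesis~\ref{h:gap} holds with $\lambda=1$,
$\phi(x)=x$, $V(x)=x^\sigma+x^2$ and a profile $G$ of mass
$\langle G,\phi\rangle=1$.
\end{lem}

\begin{proof}
Let $\zeta$ be the driftless subordinator whose L\'evy measure $\mu$ is the
image of $z\,p(\mathrm dz)$ under $z\mapsto-\log z$. By \cite{Ber02}, the
logarithm of the size of the tagged cell is the Markov process
\begin{equation}\label{eq:tag}
Y_t=y+t-\zeta\Big(\int_0^te^{\gamma Y_s}\dd s\Big),\qquad\text{and}\qquad
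M_tf(e^y)=e^{t+y}\,\E_y\big[e^{-Y_t}f(e^{Y_t})\big].
\end{equation}
Let $P_t$ and $\mathcal G$ be its semigroup and its generator.

\medskip\noindent{\bf Step 1: a Lyapunov function.}
For $s\geq\sigma$ we have
$\mathcal Ge^{(s-1)y}=(s-1-e^{\gamma y}\Phi(s))e^{(s-1)y}$. So
$\mathcal V(y):=e^{(\sigma-1)y}+e^y$ satisfies
$\mathcal G\mathcal V\le-c\mathcal V+C$. Thus the drift condition holds for
every $P_t$, with $K_0/(1-\varrho)=C/c$. It remains to prove, for each $L>0$, a
minorization on $[-L,L]$ at some time.

\medskip\noindent{\bf Step 2: passage times.}
Let $T_z$ be the hitting time of the level $z$. The process $Y$ has no upward
jumps and rises at speed at most $1$. On any bounded time interval, $\zeta$
stays below $1$ with positive probability. Hence
$\Prob_z(T_L\le L-z+1)$ is positive for all $z<L$, and is bounded below for
$z\in[-L,L)$.

Let $\mathcal N$ be a Lebesgue null set and let $z_0<z<L$. By the strong Markov
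property,
\[
\Prob_{z_0}(T_z<\infty)\,\Prob_z(T_L\in\mathcal N)
=\Prob_{z_0}(T_L<\infty,\ T_L-T_z\in\mathcal N).
\]
Along each path $|T_z-T_{z'}|\ge|z-z'|$, so the set of $z$ with
$T_L-T_z\in\mathcal N$ is null. Integrating in $z$, we find that
$\Prob_z(T_L\in\mathcal N)=0$ for almost every $z<L$.

\medskip\noindent{\bf Step 3: minorization.}
Choose a nonzero, finite, absolutely continuous measure $\mu'\le\mu$ supported
in some $[u_0,\infty)$ with $u_0>0$. Mark the jumps of $\zeta$ which come from
$\mu'$. Start from $L$, and let $T$ be the first time at level $L$ after the
first marked jump.

With positive probability that jump occurs before time $u_0$. It then lands
below $L$, at a point whose law, given the past, is absolutely continuous. By
Step 2, the law of $T$ has a nonzero absolutely continuous part. So its
convolution square dominates a multiple of Lebesgue measure on some interval. A
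higher convolution power does so on an interval of the form
$[t_*-2L-2,\,t_*]$.

Now start from $y\in[-L,L]$, wait until level $L$ is reached, and then iterate
$T$. This gives a stopping time at which $Y=L$, and whose law dominates
$c\,\mathrm dt$ on $[t_*-1,t_*]$, uniformly in $y$. Hence
\[
P_{t_*}(y,\cdot)\ge c\int_0^1P_r(L,\cdot)\dd r\qquad(|y|\le L).
\]

\medskip\noindent{\bf Step 4: conclusion.}
Harris's theorem applies to $P_{t_*}$. By uniqueness, its invariant law $\pi$
is invariant for every $P_t$. Since $P_t\mathcal V\le C\mathcal V$, the
convergence holds along all times. For each $n\geq1$ we have
$\mathcal Ge^{ny}\le-e^{ny}+C_n$, so $\pi(e^{ny})<\infty$.

Define $G$ by requiring that $xG$ be the image of $\pi$ under $y\mapsto e^y$.
Since $(\cA-1)(xh)=x\,\mathcal Gh$, the measure $G$ is a profile with
$\lambda=1$. Hypothesis~\ref{h:gap} now follows from \eqref{eq:tag}.
\end{proof}

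\end{document}
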